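# Self-concordant barriers for quantum Rényi divergences of every order above one via the Monteiro-Tsuchiya product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interior point methods can handle the sandwiched Rényi divergence of order $\alpha$ once a self-concordant barrier is available for the epigraph of its trace function. He, Saunderson, and Fawzi gave such a barrier for $\alpha\le 2$. For $\alpha>2$, they conjectured that the trace function is $(2\alpha-1)/3$-compatible with the semidefinite cone. We prove this conjecture by showing that the second derivative of the trace function along any line is a positive mixture of explicit scalar kernels. We further construct a barrier with parameter $O(m)$ for $m\times m$ matrices, uniformly in $\alpha\ge2$. The construction extends, with a constant depending on $(\alpha,z)$, to the whole convex range of $\alpha$-$z$ Rényi trace functions with $\alpha>1$. Finally, we show that the natural logarithmic barrier fails in this range, for $m\ge3$, unless $z=1$ or $z=\alpha$.

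## 1 Introduction

Our subject is the following conic optimization problem:

$$
\text{Minimize}\quad c^{\top}x\qquad\text{subject to}\quad \mathcal A(x)\in\mathcal K_\alpha .\tag{1}
$$

Here $\mathcal A$ is affine, $\alpha>1$, and

$$
\mathcal K_\alpha:=\operatorname{cl}\{(\tau,X,Y)\in\mathbb R\times\mathbb H^m_{++}\times\mathbb H^m_{++}\mid \Psi_\alpha(X,Y)<\tau\},
$$

$$
\Psi_\alpha(X,Y):=\operatorname{Tr}\Big[\big(Y^{\frac{1-\alpha}{2\alpha}}XY^{\frac{1-\alpha}{2\alpha}}\big)^{\alpha}\Big],
$$

with $\mathbb H^m_{++}$ the set of $m\times m$ Hermitian positive definite matrices.

For density matrices, $(\alpha-1)^{-1}\log\Psi_\alpha$ is the sandwiched Rényi divergence [11, 17]. The function $\Psi_\alpha$ is homogeneous of degree one and jointly convex [2, 6], so minimizing the divergence under affine constraints is an instance of (1). Large orders arise naturally. For example, the strong converse exponent of quantum hypothesis testing is a supremum over all $\alpha>1$ [10].

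Let us recall what is known about barriers for such cones. A self-concordant barrier with parameter $\nu$ gives a path-following method that reduces the optimality gap by a constant factor in $O(\sqrt\nu)$ Newton steps [14]. The universal barrier of [14] applies to $\mathcal K_\alpha$, but its general parameter bound is of order $m^2$, and it is defined by a high-dimensional integral. Faybusovich and Tsuchiya [4] used matrix monotonicity to treat the quantum entropy. Fawzi and Saunderson [5] obtained optimal barriers for the quantum relative entropy and for the Petz functions $\operatorname{Tr}(X^\alpha Y^{1-\alpha})$ with $\alpha\le2$.

The closest work is that of He, Saunderson, and Fawzi [7]. They showed that $\Psi_\alpha$ is operator convex along lines for $1\le\alpha\le2$, and deduced a barrier with parameter $2m+1$. For $\alpha>2$, operator convexity fails already when $m=1$. They left this range open and, in their concluding section, conjectured that $\Psi_\alpha$ is $(2\alpha-1)/3$-compatible in the sense of Definition 2 below. To our knowledge, the conjecture has remained open, and no barrier for $\mathcal K_\alpha$ with parameter linear in $m$ has been given for $\alpha>2$.

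This paper has three aims.

1. We prove the conjecture, with its sharp constant (Theorems 1 and 2).
2. The conjecture yields the barrier parameter $O(\alpha^2m)$. We remove the dependence on $\alpha$ by a different barrier, which also covers the $\alpha$-$z$ family (Theorem 3).
3. We show that the rest of that family, apart from the Petz functions, is not compatible with any constant (Theorem 4).

A sandwiched product also appears in nonlinear semidefinite optimization. The Monteiro-Tsuchiya (MT) search directions [9] are built on the product $G^{1/2}XG^{1/2}$, which is singular on the boundary of the semidefinite cone and undefined beyond it. Okuno [15] analyzed these directions near the boundary by conjugating the MT equation into one for the plain product $GX$, and he exploited the invariance of the MT product under scaling. Now $\Psi_\alpha$ is a spectral function of the MT product with $G=Y^{(1-\alpha)/\alpha}$. A similar conjugation lets us follow its eigenvalues across the boundary of the cone and into the complex domain.

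Several ideas are borrowed. Locating complex eigenvalues in sectors goes back to Epstein [3] and is also used in [7]. Extracting positivity by cutting the spectral curve along a real level set is the idea of Stahl's proof of the BMV conjecture [16] and of Heinävaara's extension of it [8]. We adapt it to a nonlinear pencil by means of a subharmonic function. Our second barrier combines a variational formula in the spirit of [6, 18] with the partial Legendre transformation of convex-concave functions studied by Nemirovski [12].

Section 2 collects definitions, and Section 3 describes the second barrier. Section 4 states and proves the main results, and Section 5 closes with some remarks. The proof of one calculus lemma is placed in the Appendix.

### Notations and terminologies

We write $\mathbb H^m$ for the Hermitian matrices, $\succeq$ for the semidefinite order, and $\operatorname{Im}A:=(A-A^*)/(2i)$. For $X\in\mathbb H^m_{++}$, put $\|\Delta X\|_X:=\|X^{-1/2}\Delta XX^{-1/2}\|_{\rm F}$. The numerical range of $A$ is $\mathcal W(A):=\{\xi^*A\xi\mid\|\xi\|_2=1\}$. The open upper half-plane is $\mathbb C_+$, and

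$$\mathcal S[\vartheta_1,\vartheta_2]:=\{re^{i\vartheta}\mid r\ge0,\ \vartheta_1\le\vartheta\le\vartheta_2\}.$$

Eigenvalues are counted with multiplicity. All measures are finite, nonnegative Borel measures.

## 2 Preliminaries

### 2.1 Self-concordance and compatibility

**Definition 1.** A convex $C^3$ function $F$ on the interior of a convex cone is *self-concordant* if each restriction $f$ of $F$ to a line satisfies $|f'''|\le2(f'')^{3/2}$. It is a *$\nu$-barrier* if, in addition, it tends to $+\infty$ at every boundary point and $F(tx)=F(x)-\nu\log t$ for $t>0$.

Given a smooth convex function $\Psi$ on $\mathbb H^m_{++}\times\mathbb H^m_{++}$, a point $(X,Y)$, and a direction $(\Delta X,\Delta Y)$, we put

$$
\varphi(u):=\Psi(X+u\Delta X,\,Y+u\Delta Y),\qquad \delta^2:=\|\Delta X\|_X^2+\|\Delta Y\|_Y^2 .\tag{2}
$$

The direction is *admissible* if $X\pm\Delta X\succeq0$ and $Y\pm\Delta Y\succeq0$. This holds whenever $\delta\le1$.

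**Definition 2** ([14]). The function $\Psi$ is *$\beta$-compatible* if $|\varphi'''(0)|\le3\beta\varphi''(0)$ at every point and for every admissible direction.

The *natural barrier* with weight $\omega>0$ is

$$F_\omega(\tau,X,Y):=-\log(\tau-\Psi(X,Y))-\omega(\log\det X+\log\det Y).$$

Let $f$ be its restriction to the line with direction $(\Delta\tau,\Delta X,\Delta Y)$. With $g:=\tau-\varphi(0)$, $k:=(\varphi'(0)-\Delta\tau)/g$, and $\ell:=\sqrt{\varphi''(0)/g}$, we have

$$
f''(0)=k^2+\ell^2+\omega\delta^2,\qquad f'''(0)=2k^3+3k\ell^2+\frac{\varphi'''(0)}{g}+\omega r .\tag{3}
$$

Here $r$ is the third derivative of $-\log\det X-\log\det Y$, so that $|r|\le2\delta^3$.

### 2.2 The $\alpha$-$z$ family

Following [1], define

$$
\Psi_{\alpha,z}(X,Y):=\operatorname{Tr}\big[(Y^{-\gamma/2}X^{p}Y^{-\gamma/2})^{z}\big],\qquad p:=\frac\alpha z,\quad\gamma:=\frac{\alpha-1}{z},
$$

and let $\mathcal K_{\alpha,z}$ be the closure of its epigraph. Then $\Psi_{\alpha,\alpha}=\Psi_\alpha$, and $\Psi_{\alpha,1}$ is the Petz function. For $\alpha>1$, Zhang [18] proved that $\Psi_{\alpha,z}$ is jointly convex in every dimension exactly when

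$$
\max\{\alpha/2,\ \alpha-1\}\le z\le\alpha .\tag{4}
$$

We assume (4) throughout and put $a:=2-p$. Thus $0\le a\le1$, $0<\gamma\le1$, and $a+\gamma+1/z=2$.

### 2.3 The MT product and fractional powers

For $G,X\in\mathbb H^m_{++}$, the matrices $G^{1/2}XG^{1/2}$, $X^{1/2}GX^{1/2}$, and $GX$ are similar. The last one remains meaningful when $G$ and $X$ are indefinite or non-Hermitian. To use it, we need powers of such matrices.

Let $0<\theta<1$. If $B$ has no eigenvalue in $(-\infty,0]$, its principal power is

$$
B^\theta=\frac{\sin\theta\pi}{\pi}\int_0^\infty r^{\theta-1}B(B+rI)^{-1}\,dr .\tag{5}
$$

We also use (5) whenever $B+B^*\succeq0$. For $\operatorname{Im}A\succeq0$, we set $A^\theta:=e^{i\theta\pi/2}(-iA)^\theta$. This is the principal power if $\operatorname{Im}A\succ0$. For Hermitian $A$, it raises each eigenvalue to the power $\theta$, negative eigenvalues being given the argument $\pi$.

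**Lemma 1.** The map $A\mapsto A^\theta$ is continuous on $\{\operatorname{Im}A\succeq0\}$. If $0<\vartheta_1<\vartheta_2<\pi$ and $\mathcal W(A)\subseteq\mathcal S[\vartheta_1,\vartheta_2]\setminus\{0\}$, then $\mathcal W(A^\theta)\subseteq\mathcal S[\theta\vartheta_1,\theta\vartheta_2]$.

*Proof.* If $B+B^*\succeq0$, then $\|B(B+rI)^{-1}\|\le\min\{1,\|B\|/r\}$. Continuity follows by dominated convergence.

Next, let $B:=e^{-i\vartheta_1}A$. Then $\operatorname{Im}B\succeq0$, and

$$\operatorname{Im}\big(B(B+rI)^{-1}\big)=r(B+rI)^{-1}(\operatorname{Im}B)(B^*+rI)^{-1}\succeq0 .$$

By (5), $\operatorname{Im}(e^{-i\theta\vartheta_1}A^\theta)\succeq0$. In the same way, $\operatorname{Im}(e^{-i\theta\vartheta_2}A^\theta)\preceq0$. These two half-planes intersect in the claimed sector. ∎

## 3 A barrier based on a variational formula

### 3.1 Description of the proposed barrier

For $0<\theta\le1$, define

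$$\Phi_\theta(\kappa,Z;Y):=\theta\,\kappa^{1-1/\theta}\operatorname{Tr}\big[(Y^{\theta/2}ZY^{\theta/2})^{1/\theta}\big].$$

We introduce dual variables $\kappa>0$ and $W=\begin{bmatrix}W_{11}&W_{12}\\W_{12}^*&W_{22}\end{bmatrix}\in\mathbb H^{2m}$, and set

$$
E:=\frac{\kappa\tau}{z}-2\operatorname{Re}\operatorname{Tr}(W_{12}X)+\Phi_a(\kappa,W_{11};X)+\Phi_\gamma(\kappa,W_{22};Y).
$$

When $a=0$, we put $\Phi_0:=0$ and always impose the linear constraint $W_{11}=\kappa I$. The proposed function on the interior of $\mathcal K_{\alpha,z}$ is

$$
\mathcal F(\tau,X,Y):=\max_{\kappa>0,\ W\succ0}\{-E+\log\kappa+\log\det W\}-\log\det X-\log\det Y .\tag{6}
$$

The next proposition explains this choice.

**Proposition 1.** For $X,Y\in\mathbb H^m_{++}$ and $\kappa>0$,

$$\min_{W\succeq0}E=\kappa\big(\tau-\Psi_{\alpha,z}(X,Y)\big)/z .$$

If $\tau>\Psi_{\alpha,z}(X,Y)$, there is $c_0>0$ such that $E\ge c_0(\kappa+\operatorname{Tr}W)$ for all $\kappa>0$ and $W\succeq0$.

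*Proof.* By homogeneity, let $\kappa=1$. Put

$$U_1:=X^{a/2}W_{11}X^{a/2},\quad U_2:=Y^{\gamma/2}W_{22}Y^{\gamma/2},\quad L:=X^{a/2}W_{12}Y^{\gamma/2},\quad R:=X^{p/2}Y^{-\gamma/2}.$$

Then $\operatorname{Tr}(W_{12}X)=\operatorname{Tr}(LR^*)$ and $\Psi_{\alpha,z}=\operatorname{Tr}(R^*R)^z$. Since $W\succeq0$, we have $L=U_1^{1/2}KU_2^{1/2}$ with $\|K\|\le1$. The inequalities of Hölder and Young, with exponents $2/a$, $2/\gamma$, and $2z$, give

$$
2|\operatorname{Tr}(LR^*)|\le\Phi_a+\Phi_\gamma+\tfrac1z\operatorname{Tr}(R^*R)^z .\tag{7}
$$

Write $R=O(R^*R)^{1/2}$ with $O$ unitary, and let $\rho:=(R^*R)^z$. Equality holds in (7) for $U_1=O\rho^aO^*$, $U_2=\rho^\gamma$, and $L=O\rho^{(a+\gamma)/2}$, which define a semidefinite $W$. This proves the first claim.

Applying (7) to $(1+\eta)R$ with $\eta>0$ gives

$$E\ge\frac{\eta}{1+\eta}(\Phi_a+\Phi_\gamma)+\frac{\tau-(1+\eta)^{2z-1}\Psi_{\alpha,z}}{z}.$$

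The last term is positive for small $\eta$. Young's inequality also gives $\operatorname{Tr}U_1+\operatorname{Tr}U_2\le\Phi_a+\Phi_\gamma+2m$, and the second claim follows. ∎

### 3.2 A remark on evaluation

In the variables $(U_1,L,U_2)$, a singular value decomposition makes $R$ diagonal. The maximization in (6) is then invariant under conjugating all three blocks by a diagonal unitary matrix. Its maximizer is unique (Section 4.4), so the blocks are diagonal.

Evaluating $\mathcal F$ therefore requires three spectral decompositions and the solution of $m$ smooth concave problems in at most three variables each, coupled only through the scalar $\kappa$. Derivatives of $\mathcal F$ follow by implicit differentiation.

## 4 Self-concordance analysis

### 4.1 Main results

We state all four theorems first. The basic one describes $\Psi_\alpha$ along lines. Its case $\alpha\le2$ is the result of [7], and we include it for later use.

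**Theorem 1.** Let $\alpha>1$ and $\bar\alpha:=\max\{\alpha,2\}$. Let $\varphi$ be given by (2) with $\Psi=\Psi_\alpha$ and an admissible direction. Then there are measures $\nu_+,\nu_-$ on $[-1,1]$ such that, for $|u|<1$,

$$
\varphi''(u)=\int\frac{(1+u)^{\bar\alpha-2}}{(1+bu)^{\bar\alpha+1}}\,d\nu_+(b)+\int\frac{(1-u)^{\bar\alpha-2}}{(1+bu)^{\bar\alpha+1}}\,d\nu_-(b).\tag{8}
$$

The conjecture of [7] is the first item of the next theorem.

**Theorem 2.** Let $\alpha>2$ and $\beta:=(2\alpha-1)/3$.

1. The function $\Psi_\alpha$ is $\beta$-compatible, and no smaller constant is valid.
2. The natural barrier $F_{\beta^2}$ is a $(2\beta^2m+1)$-barrier for $\mathcal K_\alpha$.
3. If $F_\omega$ is self-concordant, then $\omega\ge\beta^2/6$.

By item 3, the natural barrier must deteriorate as $\alpha$ grows. The function (6) does not.

**Theorem 3.** Let $\alpha>1$ and $z$ satisfy (4). Put $q:=\max\{2,1/\gamma,1/a\}$, where $1/a$ is omitted if $a=0$. There is an absolute constant $C$ such that $Cq^2\mathcal F$ is a $Cq^2(4m+1)$-barrier for $\mathcal K_{\alpha,z}$. In particular, for every $\alpha\ge2$, the cone $\mathcal K_\alpha$ has a barrier with parameter $4C(4m+1)$.

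The linear dependence on $m$ is optimal. Indeed, the recession bound [13, Theorem 5.4.1], applied to the section with $X=I$ and $Y$ diagonal, shows that every barrier has parameter at least $m$.

One may ask whether the natural barrier would also work for the other values of $z$. It does not.

**Theorem 4.** Let $m\ge3$, let $\alpha>1$ and $z$ satisfy (4), and suppose $z\notin\{1,\alpha\}$. Then $\Psi_{\alpha,z}$ is not $\beta$-compatible for any $\beta$. Moreover, no positive multiple of any $F_\omega$ is self-concordant.

Together with [5, 7], Theorems 2 and 4 show that, for $m\ge3$, the compatible members of the range (4) are exactly the Petz and the sandwiched functions.

### 4.2 Preliminary results for Theorem 1

In this subsection $z=\alpha$, so $\gamma=1-1/\alpha$. Fix $X_0,X_1,Y_0,Y_1\in\mathbb H^m_{++}$ and $\varepsilon>0$. Choose $c>1$ such that

$$c^{-1}X_1\preceq X_0\preceq cX_1,\qquad c^{-1}Y_1\preceq Y_0\preceq cY_1 .$$

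For $w\in\overline{\mathbb C}_+$, define

$$
X(w):=X_0+wX_1,\qquad N(w):=(Y_0+wY_1)^\gamma+\varepsilon\{(w+c)^\gamma+(cw+1)^\gamma\}I .
$$

By Lemma 1, $N$ is continuous on $\overline{\mathbb C}_+$, and it is holomorphic on $\mathbb C_+$. The term with $\varepsilon$ serves to keep $N$ nonsingular on the real axis.

For $w>0$, the MT product $N(w)^{-1/2}X(w)N(w)^{-1/2}$ is similar to $N(w)^{-1}X(w)$. We study the eigenvalues $\lambda_1(w),\dots,\lambda_m(w)$ of the latter matrix on all of $\overline{\mathbb C}_+$.

#### 4.2.1 Location of the eigenvalues

The sector $\Sigma:=\mathcal S[-\gamma\pi,\pi]$ has opening less than $2\pi$. For $\lambda\in\Sigma\setminus\{0\}$, we take $\arg\lambda\in[-\gamma\pi,\pi]$ and define $\lambda^\alpha$ with this argument. We also set $0^\alpha:=0$.

**Lemma 2.** The matrix $N(w)$ is nonsingular on $\overline{\mathbb C}_+$, and each $\lambda=\lambda_j(w)$ has the following properties.

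1. $\lambda\in\Sigma$ and $|\lambda|^\alpha=O(1+|w|)$. If $w\in\mathbb C_+$, then $\lambda\ne0$.
2. If $w$ is real, then $\lambda\in\mathcal S[-\gamma\pi,0]\cup\mathcal S[\pi/\alpha,\pi]$. Moreover, $\arg\lambda=0$ for $w>-1/c$, and $\arg\lambda=\pi/\alpha$ for $w<-c$.
3. If $w\in\mathbb C_+$ and $|w|$ is sufficiently large, then $\arg\lambda\ge0$.

*Proof.* For $w\in\mathbb C_+$, let $\vartheta_1:=\arg(w+c)$ and $\vartheta_2:=\arg(w+1/c)$. By the choice of $c$, the numerical ranges of $X(w)$ and $Y_0+wY_1$ lie in $\mathcal S[\vartheta_1,\vartheta_2]\setminus\{0\}$. By Lemma 1, each of the three summands of $N(w)$ has its numerical range in $\mathcal S[\gamma\vartheta_1,\gamma\vartheta_2]$.

By continuity, these three ranges lie in $\mathcal S[0,\gamma\pi]$ for all $w\in\overline{\mathbb C}_+$. Projecting onto the bisector of this sector, we obtain, for every unit vector $\xi$,

$$|\xi^*N(w)\xi|\ge\varepsilon\cos(\gamma\pi/2)\big(|w+c|^\gamma+|cw+1|^\gamma\big)>0 .$$

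Hence $N(w)$ is nonsingular. If $\xi$ is an eigenvector for $\lambda$, then

$$\lambda=\frac{\xi^*X(w)\xi}{\xi^*N(w)\xi}.$$

The numerator lies in $\overline{\mathbb C}_+$, and the denominator lies in $\mathcal S[0,\gamma\pi]$. Together with the lower bound above, this gives item 1.

For real $w$, the numerator is real, which gives the first part of item 2. For $w>-1/c$, both $X(w)$ and $N(w)$ are positive definite. For $w<-c$, both $-X(w)$ and $e^{-i\gamma\pi}N(w)$ are positive definite. This gives the rest of item 2.

Finally, $\arg\lambda\ge\vartheta_1-\gamma\vartheta_2$ on $\mathbb C_+$. The law of sines in the triangle with vertices $-c$, $-1/c$, $w$ gives

$$\sin(\vartheta_2-\vartheta_1)=(c-1/c)\,\frac{\sin\vartheta_1}{|w+1/c|}.$$

For large $|w|$, the angle $\vartheta_2-\vartheta_1$ is acute, so it is $O(\vartheta_1/|w|)$. Since $\gamma<1$, item 3 follows. ∎

Define $\psi_\varepsilon(w):=\sum_j\lambda_j(w)^\alpha$. For real $r$, define

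$$
\sigma_0(r):=-\frac1\pi\sum_{\arg\lambda_j(-r)<0}\operatorname{Im}\lambda_j(-r)^\alpha,\qquad
\sigma_1(r):=-\frac1\pi\sum_{\arg\lambda_j(-r)>\pi/\alpha}\operatorname{Im}\lambda_j(-r)^\alpha .
$$

These two functions are continuous and vanish outside $[1/c,c]$. By Lemma 2(2),

$$\sigma_0(r)+\sigma_1(r)=-\pi^{-1}\operatorname{Im}\psi_\varepsilon(-r).$$

The function $\psi_\varepsilon$ is holomorphic on $\mathbb C_+$ by the holomorphic functional calculus. It is continuous on $\overline{\mathbb C}_+$ and real on $\mathbb R\setminus[-c,-1/c]$. By reflection it extends to $\mathbb C\setminus[-c,-1/c]$, with at most linear growth. Cauchy's formula therefore gives

$$
\psi_\varepsilon''(t)=2\int_0^\infty\frac{\sigma_0(r)+\sigma_1(r)}{(t+r)^3}\,dr\qquad(t>0).\tag{9}
$$

#### 4.2.2 Positivity of a fractional integral

For $\alpha\le2$, Lemma 2(2) shows that $\sigma_0,\sigma_1\ge0$. For $\alpha>2$, they may change sign. The key fact is that positivity is restored by integrating $\alpha-2$ times.

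**Proposition 2.** If $\alpha>2$, then, for every $s>0$,

$$\mu(s):=\int_0^s(s-r)^{\alpha-3}\sigma_0(r)\,dr\ \ge\ 0 .$$

*Proof.* Define $h:\mathbb C\to\mathbb R$ by

$$h(\zeta):=\begin{cases}-\operatorname{Im}e^{\alpha\zeta}&\text{if }\operatorname{Im}\zeta<0,\\ 0&\text{otherwise.}\end{cases}$$

It is harmonic off the real axis. In the strip $|\operatorname{Im}\zeta|<\pi/\alpha$, it equals $\max\{0,-\operatorname{Im}e^{\alpha\zeta}\}$. Hence $h$ is continuous and subharmonic on $\mathbb C$. For $w\in\overline{\mathbb C}_+$, put

$$
\mathcal G(w):=\sum_{j=1}^m h\big(\log\lambda_j(w)+\gamma\log(w+s)\big).
$$

Here $\arg(w+s)\in[0,\pi]$, and a term is understood to be zero if $\lambda_j(w)=0$ or $w=-s$.

The $j$-th term is bounded in modulus by $|\lambda_j(w)|^\alpha|w+s|^{\alpha-1}$. It follows that $\mathcal G$ is continuous on $\overline{\mathbb C}_+$, and that

$$
\mathcal G(-s+i\eta)=O(\eta^{\alpha-1})\qquad(\eta\downarrow0).\tag{10}
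$$

By Lemma 2(3), $\mathcal G$ vanishes for large $|w|$.

Outside a discrete subset of $\mathbb C_+$, the eigenvalues can locally be labeled as holomorphic functions, so $\mathcal G$ is subharmonic there. Isolated points are removable for continuous subharmonic functions. Thus $\mathcal G$ is subharmonic on $\mathbb C_+$, and it is bounded above by the Poisson integral of its boundary values.

Let us compute these values at $w=-r$. If $r<s$, then $\arg(w+s)=0$, and

$$\mathcal G(-r)=\pi(s-r)^{\alpha-1}\sigma_0(r).$$

If $r>s$, then $\arg\lambda_j+\gamma\arg(w+s)\ge-\gamma\pi+\gamma\pi=0$, and so $\mathcal G(-r)=0$. The Poisson inequality at $-s+i\eta$ now reads

$$
\frac{\mathcal G(-s+i\eta)}{\eta}\le\int_0^s\frac{(s-r)^{\alpha-1}\sigma_0(r)}{(s-r)^2+\eta^2}\,dr .
$$

Let $\eta\downarrow0$. Because $\alpha>2$, the left-hand side tends to $0$ by (10). The right-hand side tends to $\mu(s)$ by dominated convergence. ∎

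**Proposition 3.** There are nonnegative functions $\mu_0,\mu_1$ on $(0,\infty)$ such that, for $t>0$,

$$
\psi_\varepsilon''(t)=\int_0^\infty\frac{\mu_0(s)}{(t+s)^{\bar\alpha+1}}\,ds+t^{\bar\alpha-2}\int_0^\infty\frac{\mu_1(s)}{(1+st)^{\bar\alpha+1}}\,ds .\tag{11}
$$

*Proof.* For $\alpha\le2$, take $\mu_0=2(\sigma_0+\sigma_1)$ and $\mu_1=0$ in (9).

Let $\alpha>2$, and let $B:=B(\alpha-2,3)$ be the value of the beta function. We have

$$\int_r^\infty(s-r)^{\alpha-3}(t+s)^{-\alpha-1}\,ds=B\,(t+r)^{-3}.$$

By Fubini's theorem,

$$
\int_0^\infty\frac{\sigma_0(r)}{(t+r)^3}\,dr=\frac1B\int_0^\infty\frac{\mu(s)}{(t+s)^{\alpha+1}}\,ds .\tag{12}
$$

To treat $\sigma_1$, interchange $(X_0,Y_0)$ and $(X_1,Y_1)$, and mark the resulting objects with a tilde. For real $x$ and $r>0$, our choice of powers satisfies $(-rx)^\gamma=r^\gamma e^{i\gamma\pi}\overline{x^\gamma}$. Hence

$$\tilde X(-r)=-rX(-1/r),\qquad \tilde N(-r)=r^\gamma e^{i\gamma\pi}N(-1/r)^* .$$

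Consequently, $\tilde\lambda_j(-r)=r^{1/\alpha}e^{i\pi/\alpha}\,\overline{\lambda_j(-1/r)}$. The map $\vartheta\mapsto\pi/\alpha-\vartheta$ preserves $[-\gamma\pi,\pi]$. Thus $\arg\tilde\lambda_j<0$ if and only if $\arg\lambda_j>\pi/\alpha$, and $\operatorname{Im}\tilde\lambda_j^\alpha=r\operatorname{Im}\lambda_j^\alpha$. This shows that $\tilde\sigma_0(r)=r\sigma_1(1/r)$.

Substituting $r\mapsto1/r$ and applying (12) to the interchanged data, we obtain

$$
\int_0^\infty\frac{\sigma_1(r)}{(t+r)^3}\,dr=t^{-3}\int_0^\infty\frac{\tilde\sigma_0(r)}{(1/t+r)^3}\,dr=\frac{t^{\alpha-2}}{B}\int_0^\infty\frac{\tilde\mu(s)}{(1+st)^{\alpha+1}}\,ds .
$$

By (9) and Proposition 2, we may take $\mu_0=2\mu/B$ and $\mu_1=2\tilde\mu/B$. ∎

### 4.3 Proofs of Theorems 1 and 2

#### Proof of Theorem 1

The class of functions given by the right-hand side of (8) is closed under finite pointwise limits. Indeed, the total mass of $\nu_++\nu_-$ is the value at $u=0$, and the kernels are continuous in $b$, so weak compactness applies. We may therefore shrink the direction slightly and assume that

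$$X_0:=X-\Delta X,\quad X_1:=X+\Delta X,\quad Y_0:=Y-\Delta Y,\quad Y_1:=Y+\Delta Y$$

are positive definite.

Put $t:=(1+u)/(1-u)$ and $\varphi_\varepsilon(u):=\frac{1-u}{2}\psi_\varepsilon(t)$. For $\varepsilon=0$, this formula gives $\varphi(u)$ by homogeneity. Since it is smooth in $(\varepsilon,u)$ up to $\varepsilon=0$, we have $\varphi_\varepsilon''\to\varphi''$ pointwise.

Direct differentiation gives $\varphi_\varepsilon''(u)=2(1-u)^{-3}\psi_\varepsilon''(t)$. With $b:=(1-s)/(1+s)$,

$$t+s=\frac{(1+s)(1+bu)}{1-u},\qquad 1+st=\frac{(1+s)(1-bu)}{1-u}.$$

Inserting these identities into (11) shows that $\varphi_\varepsilon''$ has the form (8). Letting $\varepsilon\downarrow0$ completes the proof. ∎

#### Proof of Theorem 2

Differentiating (8) at $u=0$ gives

$$
\varphi'''(0)=\int\{(\alpha-2)-(\alpha+1)b\}\,d\nu_+(b)+\int\{-(\alpha-2)-(\alpha+1)b\}\,d\nu_-(b).
$$

Both integrands have modulus at most $2\alpha-1$, and the total mass is $\varphi''(0)$. Hence $\Psi_\alpha$ is $\beta$-compatible.

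For sharpness, take $X=Y=I$ and $\Delta X=-\Delta Y=e_1e_1^*$. Then

$$\varphi''(u)=4\alpha(\alpha-1)(1+u)^{\alpha-2}(1-u)^{-\alpha-1},$$

so $\varphi'''(0)=3\beta\varphi''(0)$. This proves item 1.

Item 2 follows by the standard argument of [14]. By item 1 and scaling, $|\varphi'''(0)|\le3\beta\delta\varphi''(0)$ for every direction. Put $d:=\beta\delta$ and

$$S:=\begin{bmatrix}|k|&\ell/\sqrt2\\ \ell/\sqrt2&d\end{bmatrix}.$$

Since $\beta\ge1$, formula (3) with $\omega=\beta^2$ yields

$$|f'''(0)|\le2|k|^3+3|k|\ell^2+3d\ell^2+2d^3=2\operatorname{Tr}S^3\le2\|S\|_{\rm F}^3=2f''(0)^{3/2}.$$

Logarithmic homogeneity is clear. Blow-up at the boundary follows from $-\log(\tau-\Psi_\alpha)\ge-\log\tau$.

For item 3, use the example above, for which $\delta^2=2$ and $r=0$. Choose $\tau$ and $\Delta\tau$ so that $\ell^2=4\omega$ and $k=0$. Self-concordance then requires $12\beta\omega\le2(6\omega)^{3/2}$, that is, $\omega\ge\beta^2/6$. ∎

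### 4.4 Proof of Theorem 3

Theorem 1 controls $\Phi_\theta$ as a function of $(\kappa,Z)$, because

$$\Phi_\theta(\kappa,Z;Y)=\theta\,\Psi_{1/\theta}(Y^{\theta/2}ZY^{\theta/2},\kappa I)\qquad(0<\theta<1).$$

Interchanging the two factors of the MT product lets us control the dependence on $Y$ as well. The following lemma is Epstein's argument [3].

**Lemma 3.** Let $0<\theta\le1$, $Z,Y\in\mathbb H^m_{++}$, and $Y\pm\Delta Y\succeq0$. Put

$$\chi(v):=\operatorname{Tr}\big[(Z^{1/2}(Y+v\Delta Y)^\theta Z^{1/2})^{1/\theta}\big].$$

Then $-\chi''(v)=\int(1+bv)^{-3}d\nu(b)$ on $(-1,1)$ for a measure $\nu$ on $[-1,1]$.

*Proof.* For $\theta=1$, the function $\chi$ is affine. Let $\theta<1$ and $w\in\mathbb C_+$. By Lemma 1, the eigenvalues of $Z^{1/2}(wY+\Delta Y)^\theta Z^{1/2}$ lie in $\mathcal S[\theta\arg(w+1),\theta\arg(w-1)]$, and they are nonzero.

The sum $P(w)$ of their $(1/\theta)$-th powers is therefore holomorphic and maps $\mathbb C_+$ into itself. It has real continuous boundary values for real $|w|>1$. By the Nevanlinna representation,

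$$P(w)=c_1w+c_2-\frac12\int_{[-1,1]}\frac{d\nu(b)}{w+b}$$

for real constants $c_1,c_2$ and a measure $\nu$. For $0<v<1$, we have $\chi(v)=vP(1/v)$. Differentiating twice gives the formula, and analyticity extends it to $(-1,1)$. ∎

The next lemma turns separate estimates in two variables into joint ones. Its proof is in the Appendix.

**Lemma 4.** Let $\Gamma(u,v)$ be smooth near $[-\frac12,\frac12]^2$. Suppose that each function $f=\Gamma(\cdot,v)$ and each function $f=-\Gamma(u,\cdot)$ satisfies

$$
|f^{(j)}(t)|\le C_0f''(t')\qquad(j=2,3,4;\ \ |t|,|t'|\le\tfrac12).\tag{13}
$$

Then every third-order partial derivative of $\Gamma$ at the origin has modulus at most $C_1\Lambda$. Here $\Lambda:=\Gamma_{uu}(0,0)-\Gamma_{vv}(0,0)$, and $C_1$ depends only on $C_0$.

We can now verify the properties in Definition 1.

*Smoothness and homogeneity.* By Theorem 1, $E$ is convex in $(\kappa,W)$. Hence the objective in (6) has a negative definite Hessian in these variables. By Proposition 1, it attains its maximum. The maximizer is unique, and it is smooth in $(\tau,X,Y)$ by the implicit function theorem.

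Multiplying $(\tau,X,Y)$ by $t$ and $(\kappa,W)$ by $1/t$ leaves $E$ unchanged. Thus $\mathcal F$ is logarithmically homogeneous with constant $4m+1$.

*Boundary behavior.* Taking $(\kappa,W)=(1,I)$ in (6) gives

$$\mathcal F\ge-\tau/z-a\operatorname{Tr}X-\gamma\operatorname{Tr}Y-\log\det X-\log\det Y .$$

This proves blow-up at boundary points where $X$ or $Y$ is singular.

At any other boundary point, $\tau=\Psi_{\alpha,z}(X,Y)$. By Proposition 1, there is $W_*\succeq0$ with $E(1,W_*)=0$. For $0<\eta<1$, take

$$\kappa=\eta^{-1},\qquad W=\eta^{-1}(1-\eta)W_*+I .$$

By convexity and homogeneity, $E(\kappa,W)\le E(1,I)$, while $\log\det W\ge0$. So the lower limit of $\mathcal F$ at this point is at least $-\log\eta$ minus a constant independent of $\eta$. It is therefore $+\infty$.

*Reduction to two variables.* Fix an interior point and a direction $(\Delta\tau,\Delta X,\Delta Y)$, and let $f$ be the restriction of $\mathcal F$ to this line. Let $(\kappa,W)$ be the maximizer at the point, and let $(\Delta\kappa,\Delta W)$ be its derivative in the given direction.

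Denote by $J(u,v)$ the expression in (6), including its last two terms, evaluated at

$$(\kappa,W)+u(\Delta\kappa,\Delta W)\qquad\text{and}\qquad(\tau,X,Y)+v(\Delta\tau,\Delta X,\Delta Y).$$

Denote by $\Gamma(u,v)$ the value of $\Phi_a+\Phi_\gamma$ at the same arguments.

The true maximizer differs from its linear extrapolation by $O(v^2)$, and the gradient vanishes at the maximizer. Hence $f(v)=J(v,v)+O(v^4)$. Differentiating the optimality condition gives $J_{uu}+J_{uv}=0$ at the origin. The remaining terms of $E$ are bilinear, so

$$
f''(0)=J_{vv}-J_{uu}=\Lambda+d^2,\qquad |f'''(0)|\le|(\partial_u+\partial_v)^3\Gamma(0,0)|+2d^3,\tag{14}
$$

where

$$d^2:=(\Delta\kappa/\kappa)^2+\|\Delta W\|_W^2+\|\Delta X\|_X^2+\|\Delta Y\|_Y^2 .$$

*The third derivative.* If $d=0$, then $\Gamma$ is constant and $f''(0)=f'''(0)=0$. Otherwise, rescale the direction so that $d=1/q$. Then the following are all semidefinite:

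$$\kappa\pm q\Delta\kappa,\qquad W_{jj}\pm q\Delta W_{jj},\qquad X\pm q\Delta X,\qquad Y\pm q\Delta Y .$$

By Theorem 1 and Lemma 3, the second derivatives of $\Gamma(\cdot,v)$ and of $-\Gamma(u,\cdot)$ are positive mixtures of the kernels

$$(1\pm t/q)^{q'-2}(1+bt/q)^{-q'-1},\qquad 2\le q'\le q,\quad |b|\le1 .$$

Since $q\ge2$, the moduli of these kernels are bounded above and below by positive absolute constants on the complex disc $|t|\le1$. Cauchy's estimates then give (13) with an absolute constant $C_0$. In particular, $\Lambda\ge0$, so $\mathcal F$ is convex.

By Lemma 4, (14), and $qd=1$,

$$|f'''(0)|\le8C_1q\,d\,\Lambda+2d^3\le(8C_1+1)\,q\,f''(0)^{3/2}.$$

Hence $Cq^2\mathcal F$ is self-concordant with $C:=(8C_1+1)^2/4$. For $z=\alpha\ge2$, we have $a=1$ and $\gamma\ge1/2$, so $q=2$. ∎

### 4.5 Proof of Theorem 4

Each of the two properties in the theorem would give a constant $C'$ such that

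$$
|\varphi'''(0)|\le C'\delta\,\varphi''(0)\tag{15}
$$

at every point and in every direction. For compatibility, this follows by scaling. For self-concordance, take $k=0$ in (3) and $g=\varphi''(0)/\delta^2$, or let $g\downarrow0$ if $\varphi''(0)=0$.

We show that (15) fails for $m=3$. Larger $m$ is handled by padding the point with an identity block and the direction with zeros. Note that $1<p\le2$, since $z\ne\alpha$.

Let $D:=\operatorname{diag}(\varepsilon,\varepsilon^2,\varepsilon^3)$ and $X:=D^2$. Choose $Y$ with $Y^{-\gamma/2}=D^{-p}$, which scales the MT product to the identity. Put $\Delta Y:=0$ and $\Delta X:=DHD$, where $H_{jj}:=0$ and $H_{jk}:=\varepsilon^{(p-1)|j-k|}$ for $j\ne k$. Then $H\to0$ as $\varepsilon\downarrow0$.

For $|u|\le1$, write $X_u:=X+u\Delta X$ and $R_u:=D^{-p}X_uD^{p-2}$. Then

$$D^{-p}X_u^pD^{-p}=R_u\,\big[D^{2-p}X_u^{p-2}D^{2-p}\big]\,R_u^* .$$

We have $(1-\|H\|)D^2\preceq X_u\preceq(1+\|H\|)D^2$, and $x\mapsto x^{p-2}$ is operator nonincreasing. Hence the bracket tends to $I$. An entrywise computation shows that $R_u\to I+uT$, where $T$ has ones strictly below the diagonal and zeros elsewhere. Therefore the functions $\varphi_\varepsilon$ given by (2) converge pointwise on $[-1,1]$ to

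$$\varphi_0(u):=\operatorname{Tr}\big[\big((I+uT)(I+uT)^*\big)^z\big].$$

Using $\operatorname{Tr}((T+T^*)TT^*)=2$ and $\operatorname{Tr}(T+T^*)^3=6$, we find that the coefficient of $u^3$ in $\varphi_0$ is

$$2z(z-1)+z(z-1)(z-2)=z^2(z-1)\ne0 .$$

On the other hand, (15) applied at $(X_u,Y)$ gives $|\varphi_\varepsilon'''|\le\eta_\varepsilon\varphi_\varepsilon''$ on $[-1,1]$, with $\eta_\varepsilon\to0$. By Gronwall's inequality, $\varphi_\varepsilon''$ stays within a factor $e^{\eta_\varepsilon}$ of $\varphi_\varepsilon''(0)$. The latter is bounded, because $\varphi_\varepsilon(1)-2\varphi_\varepsilon(0)+\varphi_\varepsilon(-1)$ converges.

Thus $\varphi_\varepsilon'''\to0$ uniformly, and all third differences of $\varphi_0$ vanish. This contradicts $\varphi_0'''(0)\ne0$. ∎

## 5 Concluding remarks

We have proved the compatibility conjecture of He, Saunderson, and Fawzi by following the spectrum of the MT product beyond the semidefinite cone. We have also obtained barriers with parameter linear in $m$ throughout the convex $\alpha$-$z$ range with $\alpha>1$. For the sandwiched functions, the parameter is bounded independently of $\alpha$.

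We have not optimized the constant $C$ in Theorem 3, and we report no numerical experiments. For moderate $\alpha$, the explicit barrier of Theorem 2 is the more likely candidate for implementation. Two questions remain: whether $\mathcal F$ is self-concordant without rescaling when $z=\alpha$, and whether the factor $q^2$ can be removed for general $z$.

## A Omitted Proofs

### A.1 Proof of Lemma 4

All implied constants below depend only on $C_0$. For $0<h\le\frac12$, define

$$S_hf:=\frac{f(h)-2f(0)+f(-h)}{h^2},\qquad D_hf:=\frac{8\{f(h/2)-f(-h/2)\}-\{f(h)-f(-h)\}}{6h}.$$

By (13), each function $f$ in the lemma is convex, and $S_hf$ lies within a factor $C_0$ of $f''(0)$.

We first bound the pure derivatives on the whole square. Put

$$P(v):=\tfrac14S_{1/2}\Gamma(\cdot,v)\ge0,\qquad Q_v(u):=-v^2S_{|v|}\Gamma(u,\cdot)\ge0\quad(v\neq0).$$

Since differences in $u$ and $v$ commute,

$$P(v)+P(-v)-2P(0)=-\{Q_v(\tfrac12)+Q_v(-\tfrac12)-2Q_v(0)\}\le2Q_v(0).$$

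Hence $P(v)\le2P(0)+2Q_v(0)=O(\Lambda)$, and so $\Gamma_{uu}(0,v)=O(\Lambda)$. By (13), $\partial_u^j\Gamma=O(\Lambda)$ on the square for $j=2,3,4$. Applying this argument to $-\Gamma(v,u)$ gives the same bounds for $\partial_v^j\Gamma$.

It remains to bound $\Gamma_{uuv}(0,0)$, since $\Gamma_{uvv}(0,0)$ is symmetric to it. Let $T_h:=(S_h\otimes D_h)\Gamma$, where $S_h$ acts on $u$ and $D_h$ acts on $v$. Then $T_h\to\Gamma_{uuv}(0,0)$ as $h\downarrow0$. Also $T_{1/2}=O(\Lambda)$, by the bound on $\Gamma_{uu}$.

Taylor's theorem gives

$$S_hf-f''(0)=O(h^2\sup|f^{(4)}|),\qquad D_hf-f'(0)=O(h^3\sup|f^{(4)}|).$$

Trivially, $S_hf=O(h^{-2}\sup|f|)$ and $D_hf=O(h^{-1}\sup|f|)$. Therefore

$$T_h-T_{h/2}=\big((S_h-S_{h/2})\otimes D_h\big)\Gamma+\big(S_{h/2}\otimes(D_h-D_{h/2})\big)\Gamma=O(h\Lambda).$$

Summing over $h=2^{-1},2^{-2},\dots$ gives $\Gamma_{uuv}(0,0)=O(\Lambda)$. ∎
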